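\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\arA{\mathbf A}
\def\arB{\mathbf B}
\def\lk{\operatorname{lk}}
\def\Rext{\mathcal R_{\operatorname{ext}}}

\begin{document}

\title[Conjugacy in centralizers of periodic braids]
{A short proof of injectivity on conjugacy classes\\
for centralizers of periodic braids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
E.-K.~Lee and S.-J.~Lee proved that two conjugate braids $\alpha$ and $\beta$
which commute with a periodic braid $\omega$ are conjugate in the centralizer
of $\omega$. Their proof takes the uniqueness of roots up to conjugacy as known,
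and goes on to a long equivariant analysis of reducible braids.
We replace that analysis by a few lines of algebra:
when $\alpha$ and $\beta$ are pure, $\alpha\omega$ is conjugate to $\beta\omega$,
and every conjugating element takes $\alpha$ to $\beta$ and commutes with $\omega$.
The reduction to pure braids needs the uniqueness of roots up to conjugacy
in Artin groups of type $\arB$, which we obtain from type $\arA$
by doubling a strand.

\medskip\noindent
\emph{Key words:} Artin group, periodic braid, centralizer, conjugacy class, root\\
\emph{MSC:} 20F36, 20E45
\end{abstract}

\maketitle

\section{Introduction}

An \emph{Artin group} has generators $s_1,\ldots,s_n$ and, for some of the
pairs $i\ne j$, one relation $s_is_js_i\cdots=s_js_is_j\cdots$ with
$m_{ij}\ge2$ letters on each side.
Taking $m_{ij}=3$ for $|i-j|=1$ and $m_{ij}=2$ for $|i-j|\ge2$
gives the group $A(\arA_n)$, and changing $m_{12}$ to $4$ gives $A(\arB_n)$.
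This paper is about a family of monomorphisms between such groups,
which is best described in terms of braids.

The braid group $B_n=A(\arA_{n-1})$ is the fundamental group of the space of
$n$-point subsets of $\mathbb C$, and also the mapping class group of the
$n$-punctured disk relative to its boundary.
We write $\sigma_1,\ldots,\sigma_{n-1}$ for its standard generators,
$\pi_\alpha$ for the permutation of a braid $\alpha$,
and $Z(\alpha)$ for its centralizer in $B_n$.

\begin{definition}
A braid $\alpha$ is \emph{pure} if $\pi_\alpha$ is the identity,
\emph{1-pure} if $\pi_\alpha(1)=1$,
and \emph{periodic} if $\alpha^m$ is central for some $m\ge1$.
The group of 1-pure $n$-braids is denoted by $B_{n,1}$.
\end{definition}

The group $A(\arB_d)$ is isomorphic to $B_{d+1,1}$; see~\cite{All02}.
It also arises as a centralizer.
Put $\delta=\sigma_{n-1}\cdots\sigma_1$ and $\epsilon=\delta\sigma_1$,
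so that $\delta^n=\epsilon^{n-1}$ is the full twist.
By the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg
(see~\cite{CK94} and \cite[Lemma~3.1]{GW04}), the periodic braids are
the conjugates of the powers of $\delta$ and $\epsilon$.
The next result therefore covers every non-central periodic braid.

\begin{theorem}[{Bessis, Digne and Michel~\cite{BDM02}; see also \cite[\S3]{GW04}}]
\label{thm:cent}
If $\omega\in B_n$ is conjugate to $\delta^k$ with $n\nmid k$,
or to $\epsilon^k$ with $(n-1)\nmid k$, then $Z(\omega)\simeq B_{d+1,1}$.
Here $d=\gcd(k,n)$ in the first case and $d=\gcd(k,n-1)$ in the second.
\end{theorem}

Let $m\ge2$ and $d\ge1$. Theorem~\ref{thm:cent} turns the inclusions
$Z(\delta^d)\subset B_{md}$ and $Z(\epsilon^d)\subset B_{md+1,1}\subset B_{md+1}$
into monomorphisms
\begin{equation}\label{eq:mono}
A(\arB_d)\to A(\arA_{md-1}),\qquad
A(\arB_d)\to A(\arB_{md}),\qquad
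A(\arB_d)\to A(\arA_{md}).
\end{equation}

Our purpose is to give a short proof of the main theorem of~\cite{LL}.

\begin{theorem}[{E.-K.~Lee and S.-J.~Lee~\cite[Theorem~1.4]{LL}}]
\label{thm:conj}
For every periodic braid $\omega\in B_n$, any two elements of $Z(\omega)$
that are conjugate in $B_n$ are conjugate in $Z(\omega)$.
\end{theorem}

Each map in~\eqref{eq:mono} is an isomorphism onto some $Z(\omega)$
followed by an inclusion, so the theorem has the following immediate consequence.

\begin{corollary}[\cite{LL}]
The three monomorphisms in~\eqref{eq:mono} send distinct conjugacy classes
into distinct conjugacy classes.
\end{corollary}

The proof in~\cite{LL} has two steps.
The first reduces the theorem to pure braids, quoting Theorem~\ref{thm:cent}
and the uniqueness of roots up to conjugacy in $A(\arB_d)$.
The latter was proved in~\cite{LL07} by Nielsen--Thurston theory,
extending a theorem of J.~Gonz\'alez-Meneses for $B_n$~\cite{Gon03}.
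The second step, the pure case, occupies Sections~4 and~5 of~\cite{LL}.
It puts reduction systems in standard position compatibly with $\omega$,
and runs an induction with several cases that treats the powers of
$\delta$ and of $\epsilon$ together.
We know of no other proof in the literature.

We keep the reduction to pure braids, and make two changes.
The pure case is settled in a few lines by comparing
$\alpha\omega$ with $\beta\omega$ (Proposition~\ref{prop:key}).
The result of~\cite{LL07} on $A(\arB_d)$ is no longer quoted:
we deduce it from the theorem for $B_n$ by doubling a strand
(Lemma~\ref{lem:typeB}).
The whole argument is in Sections~\ref{sec:roots} and~\ref{sec:conj},
where no curves, geometric types or inductions appear.

A word on what is assumed. Besides Theorem~\ref{thm:cent}, we use the theorem
of Gonz\'alez-Meneses and the standard fact that pure braids have unique pure roots.
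The theorem of Gonz\'alez-Meneses does rest on Nielsen--Thurston theory,
but it is a special case of what~\cite{LL} assumes, since $B_n$ is a retract of $B_{n+1,1}$.
So that the reader can see the full cost of the proof,
we reprove it in about a page in the appendix.
A reader who accepts~\cite{Gon03} can skip the appendix.

\section{Preliminaries}

We recall two theorems on roots and three elementary constructions on strands.

\subsection{Roots of braids}

\begin{definition}
A group $G$ has \emph{unique roots up to conjugacy} if any $\alpha,\beta\in G$
with $\alpha^k=\beta^k$ for some $k\ge1$ are conjugate in $G$.
\end{definition}

In such a group, elements with conjugate $k$-th powers are conjugate:
if $\gamma\alpha^k\gamma^{-1}=\beta^k$, apply the definition to
$\gamma\alpha\gamma^{-1}$ and $\beta$. We use the property in both forms.

\begin{theorem}[{Gonz\'alez-Meneses~\cite[Theorem~1.1]{Gon03}}]\label{thm:gon}
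The group $B_n$ has unique roots up to conjugacy.
\end{theorem}

\begin{theorem}[Bardakov~\cite{Bar92}; Kim and Rolfsen~\cite{KR03}]\label{thm:pure}
If two pure $n$-braids have the same $k$-th power for some $k\ge1$,
then they are equal.
\end{theorem}

Indeed, the pure braid group has a total order invariant under multiplication
on both sides~\cite{KR03}, and in such an order $\alpha<\beta$ gives $\alpha^k<\beta^k$.

\subsection{Linking, deleting and doubling strands}\label{sec:strands}

For a pure braid $\rho$ and $i\ne j$, let $\lk_{i,j}(\rho)=\lk_{j,i}(\rho)$
be half the signed number of crossings between the $i$-th and $j$-th strands.
Each $\lk_{i,j}$ is a homomorphism from the pure braid group to $\mathbb Z$.
Its value on $\sigma_1^2$ is $1$ if $\{i,j\}=\{1,2\}$ and $0$ otherwise.
For every braid $\gamma$,
\begin{equation}\label{eq:lk}
\lk_{\pi_\gamma(i),\pi_\gamma(j)}(\gamma\rho\gamma^{-1})=\lk_{i,j}(\rho).
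\end{equation}

Erasing the first strand is a homomorphism $\nu:B_{n+1,1}\to B_n$.
In the other direction, replacing the first strand by two parallel strands
is a homomorphism $\kappa:B_{n,1}\to B_{n+1,1}$.
Precisely, if the first point moves along the loop $z(t)$, we add a point
moving along $z(t)-c$ for a small constant $c>0$.
These maps have the following properties.
\begin{itemize}
\item[(i)] $\nu(\kappa(\alpha))=\alpha$ and $\nu(\sigma_1^2)=1$.
\item[(ii)] If $\alpha$ is pure, then so is $\kappa(\alpha)$.
\item[(iii)] $\kappa(\alpha)$ commutes with $\sigma_1$, because a half twist
of the two parallel strands slides along them from one end of the braid to the other.
\end{itemize}

\section{Roots in the centralizer of a periodic braid}\label{sec:roots}

The statement of the next lemma is due to Lee and Lee~\cite{LL07}.
Theorem~\ref{thm:gon} supplies a conjugating braid, and the problem is to find a
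1-pure one. We mark the first strand by doubling it and twisting the pair
so many times that a conjugation cannot confuse it with any other pair.

\begin{lemma}\label{lem:typeB}
The group $B_{n,1}$ has unique roots up to conjugacy.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in B_{n,1}$ with $\alpha^k=\beta^k$ and $k\ge1$.
Replacing $k$ by a multiple, we may assume that $\alpha^k$ is pure.
For $N\ge1$, put
$$
\alpha'=\kappa(\alpha)\sigma_1^{2N},\qquad
\beta'=\kappa(\beta)\sigma_1^{2N},\qquad
\rho=\kappa(\alpha^k)\sigma_1^{2Nk}.
$$
By (i)--(iii) of \S\ref{sec:strands}, we have $\nu(\alpha')=\alpha$ and
$\nu(\beta')=\beta$, the braid $\rho$ is pure, and $(\alpha')^k=(\beta')^k=\rho$.
The number $\lk_{1,2}(\rho)$ tends to infinity with $N$, while the other linking
numbers of $\rho$ do not depend on $N$.
Fix $N$ so large that $\lk_{1,2}(\rho)$ exceeds all of them.

By Theorem~\ref{thm:gon}, there is $\gamma\in B_{n+1}$ with
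$\gamma\alpha'\gamma^{-1}=\beta'$.
Taking $k$-th powers gives $\gamma\rho\gamma^{-1}=\rho$,
so $\pi_\gamma$ preserves $\{1,2\}$ by~\eqref{eq:lk} and the choice of $N$.
Since $\sigma_1$ commutes with $\alpha'$, we may replace $\gamma$ by
$\gamma\sigma_1$ if necessary, and assume that $\pi_\gamma$ fixes both $1$ and $2$.
Then $\nu(\gamma)$ is defined and 1-pure, and
$\nu(\gamma)\,\alpha\,\nu(\gamma)^{-1}=\beta$.
\end{proof}

\begin{corollary}\label{cor:roots}
If $\omega\in B_n$ is periodic, then $Z(\omega)$ has unique roots up to conjugacy.
\end{corollary}

\begin{proof}
If $\omega$ is central, this is Theorem~\ref{thm:gon}.
Otherwise $Z(\omega)\simeq B_{d+1,1}$ for some $d$ by Theorem~\ref{thm:cent},
and Lemma~\ref{lem:typeB} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:conj}}\label{sec:conj}

We have to conjugate the pair $(\alpha,\omega)$ to the pair $(\beta,\omega)$.
The idea is that, when $\alpha$ is pure, the single braid $\alpha\omega$
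remembers both of its factors, much as an invertible complex matrix remembers its
unipotent and semisimple parts.

\begin{proposition}\label{prop:key}
Let $\omega\in B_n$ be periodic, and let $\alpha,\beta\in Z(\omega)$ be
pure braids that are conjugate in $B_n$.
Then there is $\gamma\in B_n$ with $\gamma(\alpha\omega)\gamma^{-1}=\beta\omega$.
Every such $\gamma$ lies in $Z(\omega)$ and satisfies $\gamma\alpha\gamma^{-1}=\beta$.
\end{proposition}

We first deduce the theorem, by the same passage to powers as in~\cite[\S5]{LL}.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $\alpha,\beta\in Z(\omega)$ be conjugate in $B_n$, and let $k=n!$.
The braids $\alpha^k,\beta^k\in Z(\omega)$ are pure and conjugate in $B_n$,
so they are conjugate in $Z(\omega)$ by Proposition~\ref{prop:key}.
By Corollary~\ref{cor:roots}, $\alpha$ and $\beta$ are conjugate in $Z(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
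Choose $m\ge1$ with $\omega^m$ central. The braids
$$
(\alpha\omega)^m=\alpha^m\omega^m
\qquad\mbox{and}\qquad
(\beta\omega)^m=\beta^m\omega^m
$$
are conjugate in $B_n$, because $\alpha$ and $\beta$ are.
By Theorem~\ref{thm:gon}, so are $\alpha\omega$ and $\beta\omega$.
Let $\gamma$ be any braid with
\begin{equation}\label{eq:key}
\gamma(\alpha\omega)\gamma^{-1}=\beta\omega.
\end{equation}
Raising~\eqref{eq:key} to the $m$-th power and cancelling the central element
$\omega^m$, we get $(\gamma\alpha\gamma^{-1})^m=\beta^m$.
Both $\gamma\alpha\gamma^{-1}$ and $\beta$ are pure,
so $\gamma\alpha\gamma^{-1}=\beta$ by Theorem~\ref{thm:pure}.
Now~\eqref{eq:key} reads $\beta\,\gamma\omega\gamma^{-1}=\beta\omega$,
that is, $\gamma\in Z(\omega)$.
\end{proof}

Theorem~\ref{thm:pure} is applied to a conjugate in the same way
in~\cite[\S3.2]{FG}, to show that a pure braid has the same centralizer
as its nonzero powers. The additional idea here is the multiplication by $\omega$.

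\appendix

\section{Proof of Theorem~\ref{thm:gon}}

This appendix is a condensed version of the argument of
Gonz\'alez-Meneses~\cite{Gon03}, and we claim no novelty for it.
It uses the description of periodic braids given in the introduction
and three standard facts.
\begin{itemize}
\item[(a)]
The centralizer of a pseudo-Anosov braid is isomorphic to
$\mathbb Z^2$~\cite[Proposition~4.1]{GW04}.

\item[(b)]
Divide the $n$ punctures into $r$ consecutive blocks of sizes $n_1,\ldots,n_r$,
and surround each block by a round circle.
The stabilizer in $B_n$ of the isotopy class of this system of circles is
$K\rtimes Q$, where
$$
K=B_{n_1}\times\cdots\times B_{n_r},\qquad
Q=\{q\in B_r\mid n_{\pi_q(i)}=n_i\mbox{ for all }i\}.
$$
Here $Q$ is embedded by taking parallel copies of strands, and it acts on $K$ by
$(qxq^{-1})_{\pi_q(i)}=x_i$; see \cite[\S5]{GW04} and \cite[\S3]{LL08}.
We write an element of $K\rtimes Q$ as $\xi=(\xi_1,\ldots,\xi_r)\,\hat\xi$.

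\item[(c)]
Let $\rho\in B_n$ with $n\ge2$. Let $\Rext(\rho)$ consist of the outermost
curves of the canonical reduction system of $\rho$, together with a small circle
around each puncture that they do not enclose.
This system is preserved by $Z(\rho)$.
After conjugating $\rho$, it has the form in~(b), with $r\ge2$ and all $n_i<n$,
and $\hat\rho$ is periodic or pseudo-Anosov; see \cite{BLM83,Iva92}
and \cite[\S\S2--4]{Gon03}.
\end{itemize}

\begin{lemma}\label{lem:per}
Let $r\ge2$, and let $a,b\in B_r$ be periodic with $a^k=b^k$ for some $k\ge1$.
Suppose that $\pi_a$ and $\pi_b$ preserve a coloring of $\{1,\ldots,r\}$.
Then $qaq^{-1}=b$ for some $q\in B_r$ such that $\pi_q$ preserves the coloring.
\end{lemma}

\begin{proof}
The color-preserving braids form the fundamental group of the space of colored
configurations, a connected covering of the space of $r$-point subsets of $\mathbb C$.
We must show that $a$ and $b$ are freely homotopic in this covering.

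The powers of $\delta$ and $\epsilon$ are rigid rotations.
Lifting a free homotopy, we see that $a$ is freely homotopic to a loop
$t\mapsto e^{2\pi\sqrt{-1}\,\theta t}X$, $0\le t\le1$, where $\theta\in\mathbb Q$ and
$X$ is a colored configuration invariant under the rotation by $2\pi\theta$.
The exponent sum of $a$ is $\theta$ times that of a full turn,
so it determines $\theta$. Since $a$ and $b$ have the same exponent sum,
$b$ has such a description with the same $\theta$ and a configuration $Y$.
It is now enough to join $X$ to $Y$ through invariant colored configurations.

Let $m$ be the order of the rotation. If $m=1$, any path will do.
If $m\ge2$, every orbit other than $\{0\}$ has $m$ points.
Hence the number of points of a given color is congruent to $1$ modulo $m$ if the origin
is a point of that color, and to $0$ otherwise.
So $X$ and $Y$ agree at the origin, and they have equally many nonzero orbits of
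each color. The images of their nonzero points under $z\mapsto z^m$ can therefore be
joined by a path of colored configurations in $\mathbb C\setminus\{0\}$.
Take its preimage, leaving the origin as it is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gon}]
We use induction on $n$, the case $n=1$ being trivial.
Let $n\ge2$ and $\alpha^k=\beta^k=\rho$.
Replacing $k$ by a multiple, we may assume that $\rho$ is pure.
Conjugating $\alpha$ and $\beta$ by the same braid, we may assume that
$\Rext(\rho)$ is as in~(b). Then $\alpha,\beta\in Z(\rho)\subset K\rtimes Q$.

Color the index $i$ by $n_i$ together with the conjugacy class of $\rho_i$ in $B_{n_i}$.
Since $\hat\rho$ is pure, for every $\xi\in K\rtimes Q$ and every $i$,
\begin{equation}\label{eq:color}
(\xi\rho\xi^{-1})_{\pi_{\hat\xi}(i)}\ \mbox{ is conjugate to }\ \rho_i.
\end{equation}
Taking $\xi=\alpha$ and $\xi=\beta$ shows that $\hat\alpha$ and $\hat\beta$
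preserve the coloring.
There is a color-preserving $q\in B_r$ with $q\hat\alpha q^{-1}=\hat\beta$.
Indeed, if $\hat\rho$ is periodic, this is Lemma~\ref{lem:per}.
If $\hat\rho$ is pseudo-Anosov, then $\hat\alpha$ and $\hat\beta$ have the same
$k$-th power in $Z(\hat\rho)\simeq\mathbb Z^2$, so they are equal and we take $q=1$.
Note that $q\in Q$. Put $\eta=q\alpha q^{-1}$.
Then $\hat\eta=\hat\beta$, and by~\eqref{eq:color} with $\xi=q$,
the braid $(\eta^k)_i$ is conjugate to $\rho_i=(\beta^k)_i$ for every $i$.

It remains to find $x\in K$ with $x\eta x^{-1}=\beta$.
With $\pi=\pi_{\hat\beta}$, this equation says that
$$
x_{\pi(i)}=\beta_{\pi(i)}\,x_i\,\eta_{\pi(i)}^{-1}\qquad(1\le i\le r),
$$
so it can be solved separately on each cycle of $\pi$.
To simplify notation, let the cycle be $1\mapsto2\mapsto\cdots\mapsto\ell\mapsto1$,
and put $u=\eta_\ell\cdots\eta_1$ and $v=\beta_\ell\cdots\beta_1$.
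A choice of $x_\ell$ determines $x_1,\ldots,x_{\ell-1}$ in turn,
and the remaining equation becomes $x_\ell\,u\,x_\ell^{-1}=v$.
Since $\hat\beta^k$ is pure, $\ell$ divides $k$, and the braids
$u^{k/\ell}=(\eta^k)_\ell$ and $v^{k/\ell}=(\beta^k)_\ell$ are conjugate in $B_{n_\ell}$.
As $n_\ell<n$, the induction hypothesis provides $x_\ell$.
\end{proof}

\begin{thebibliography}{BDM02}

\bibitem[All02]{All02}
D.~Allcock, \emph{Braid pictures for Artin groups},
Trans. Amer. Math. Soc. \textbf{354} (2002), 3455--3474.

\bibitem[Bar92]{Bar92}
V.~G.~Bardakov, \emph{On the theory of braid groups},
Mat. Sb. \textbf{183} (1992), no.~6, 3--42.

\bibitem[BDM02]{BDM02}
D.~Bessis, F.~Digne and J.~Michel,
\emph{Springer theory in braid groups and the Birman--Ko--Lee monoid},
Pacific J. Math. \textbf{205} (2002), 287--309.

\bibitem[BLM83]{BLM83}
J.~S.~Birman, A.~Lubotzky and J.~McCarthy,
\emph{Abelian and solvable subgroups of the mapping class groups},
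Duke Math. J. \textbf{50} (1983), 1107--1120.

\bibitem[CK94]{CK94}
A.~Constantin and B.~Kolev,
\emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere},
Enseign. Math. (2) \textbf{40} (1994), 193--204.

\bibitem[FG]{FG}
R.~Flores and J.~Gonz\'alez-Meneses,
\emph{Classifying spaces for the family of virtually cyclic subgroups of braid groups},
arXiv:1611.02187.

\bibitem[Gon03]{Gon03}
J.~Gonz\'alez-Meneses, \emph{The $n$th root of a braid is unique up to conjugacy},
Algebr. Geom. Topol. \textbf{3} (2003), 1103--1118.

\bibitem[GW04]{GW04}
J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On the structure of the centralizer of a braid},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 729--757; arXiv:math/0305156.

\bibitem[Iva92]{Iva92}
N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Transl. Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

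\bibitem[LL]{LL}
E.-K.~Lee and S.-J.~Lee,
\emph{Injectivity on the set of conjugacy classes of some monomorphisms between Artin groups},
arXiv:0802.2314.

\bibitem[LL07]{LL07}
E.-K.~Lee and S.-J.~Lee,
\emph{Uniqueness of roots up to conjugacy for some affine and finite type Artin groups},
arXiv:0711.0091.

\bibitem[LL08]{LL08}
E.-K.~Lee and S.-J.~Lee,
\emph{A Garside-theoretic approach to the reducibility problem in braid groups},
J. Algebra \textbf{320} (2008), 783--820.

\bibitem[KR03]{KR03}
D.~M.~Kim and D.~Rolfsen,
\emph{An ordering for groups of pure braids and fibre-type hyperplane arrangements},
Canad. J. Math. \textbf{55} (2003), 822--838.

\end{thebibliography}

\end{document}
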